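\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{linkthm}{Theorem \ref{T:link}}
\newtheorem*{cuspthm}{Theorem \ref{T:cusp}}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pslc}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sys}{\mathrm{sys}}

\title{Improved systole bounds for hyperbolic link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $L$ be a hyperbolic link in a closed orientable $3$--manifold $M$. When $M$ is hyperbolic of volume $V$, we give an explicit bound of the form $\log V+O(1)$ for the systole length of $M\setminus L$, improving the bound $\frac43\log V+O(1)$ of Lakeland and Leininger. When $M$ is not hyperbolic, we show that the optimal constant in the theorem of Adams and Reid is $2\arccosh 17=7.0509\ldots$. Along the way we prove that a cusped hyperbolic $n$--manifold of volume $V$ has systole length at most $\frac{2}{n-1}\log V+O(1)$.
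\end{abstract}

\section{Introduction}

The \emph{systole length} $\sys(N)$ of a finite volume hyperbolic $n$--manifold $N$ is the least length of a closed geodesic in $N$. If $N$ is closed, then every open ball of radius $\sys(N)/2$ is embedded, and comparing volumes gives
\begin{equation}\label{E:closed}
\sys(N)\le \frac{2}{n-1}\log \vol(N)+O(1).
\end{equation}
This argument fails when $N$ has cusps, since a short essential loop may then be parabolic.

For link complements in dimension three there are bounds which depend only on the ambient manifold. Throughout, $M$ is a closed, connected, orientable $3$--manifold. A nonempty link $L\subset M$ is \emph{hyperbolic} if $M\setminus L$ has a complete hyperbolic metric of finite volume, and $\sys(M\setminus L)$ refers to that metric. Adams and Reid \cite{AR} showed that $\sys(M\setminus L)\le 7.35534\ldots$ if $M$ has no metric of negative curvature. Using the $6$--Theorem of Agol and Lackenby \cite{Agol,Lackenby} in their proof lowers the constant to $7.1716\ldots$; compare \cite{BR}. Lakeland and Leininger \cite[Theorem 1.2]{LL} extended the result to every $M$. Set $\vol(M)=0$ if $M$ is not hyperbolic, let $V_0=1.01494\ldots$ be the volume of the regular ideal tetrahedron, and put $C_0=\frac{\sqrt3}{2V_0}=0.8532\ldots$.

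\begin{thm}[Lakeland--Leininger]\label{T:LL}
Every hyperbolic link $L$ in a closed orientable $3$--manifold $M$ with $\vol(M)=V$ satisfies
\[ \sys(M\setminus L)\le \log\left(\left(\sqrt2\,(C_0V)^{2/3}+4\pi^2\right)^2+8\right). \]
\end{thm}

The right side is asymptotic to $\frac43\log V$. Our main theorem lowers the coefficient $\frac43$ to $1$, and gives the best possible bound at $V=0$.

\begin{thm}\label{T:link}
Let $L$ be a hyperbolic link in a closed orientable $3$--manifold $M$, and let $V=\vol(M)$.
\begin{enumerate}
\item If $M$ is hyperbolic, then
\[ \sys(M\setminus L)\le \log\left(\left(\sqrt{2V/3}+4\pi^2\right)^2+6\right). \]
\item If $M$ is not hyperbolic, then $\sys(M\setminus L)\le 2\arccosh 17=7.0509\ldots$, and there are such pairs $(M,L)$ for which equality holds.
\end{enumerate}
\end{thm}

This is strictly stronger than Theorem \ref{T:LL} for every $M$. Indeed $\sqrt{2V/3}<\sqrt2(C_0V)^{2/3}$ once $V>0.07$, while closed orientable hyperbolic $3$--manifolds have volume greater than $0.94$ \cite{GMM}.

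For the second part we use punctured spheres and tori, pleated as in Agol's proof of the $6$--Theorem. Instead of estimating slope lengths from such a surface, we find a short curve on the surface itself, by the two-dimensional argument of Schmutz \cite{Schmutz} and Adams \cite{AdamsSystole}. For the first part we follow the plan of \cite{LL}, which combines the Dehn filling inequality of Futer, Kalfagianni and Purcell \cite{FKP} with a systole bound for cusped manifolds. The gain comes from the following new bound.

\begin{thm}\label{T:cusp}
Every orientable non-compact hyperbolic $3$--manifold $N$ of finite volume $V$ satisfies
\[ \sys(N)\le \log\left(\left(\sqrt{2V/3}+\pi^2\right)^2+6\right). \]
\end{thm}

The corresponding bound in \cite[Theorem 1.3]{LL} is $\max\{7.35534\ldots,\ \log(2(C_0V)^{4/3}+8)\}$, and to our knowledge it was the best available for large $V$; see the introduction of \cite{Sabourau}. The inequalities of Gendulphe \cite{Gendulphe}, recently refined by Sabourau \cite{Sabourau}, are sharp for the smallest manifolds but grow like $2\log V$. In the other direction, congruence covers have systole length at least $\frac23\log V-O(1)$ \cite{KSV,LL}. Lakeland and Leininger asked whether growth like $\varepsilon\log V$ can occur with $\varepsilon\in(\frac23,\frac43]$. Theorem \ref{T:cusp} rules out every $\varepsilon>1$. We do not settle the range $(\frac23,1]$.

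The earlier bounds come from examining a single tangency of a maximal cusp. We instead average the embedded ball argument over all centers, and show that on average the parabolic elements cause little overlap. This works in every dimension and extends \eqref{E:closed} to cusped manifolds; for $n\ge4$ the bound in \cite{Gendulphe} is $2\log V+O(1)$. Write $B_n(r)$ for the volume of a ball of radius $r$ in $\HH^n$.

\begin{thm}\label{T:n}
For each $n\ge3$ there are constants $K_n$ and $c_n$ with the following property. If $N$ is a non-compact hyperbolic $n$--manifold of finite volume $V$ and $s=\sys(N)$, then $s\le\frac{2}{n-1}\log V+c_n$. Moreover, if $s\ge4$, then
\[ V\ge\left(1-K_n\,s\,e^{-(n-1)s/4}\right)B_n(s/2). \]
\end{thm}

Section \ref{S:prelim} collects background. Theorems \ref{T:cusp} and \ref{T:n} are proved in Section \ref{S:bounds}. Section \ref{S:links} contains the proof of Theorem \ref{T:link}, the extremal example, and a corollary on links with many components.

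\section{Preliminaries}\label{S:prelim}

General references for this section are \cite{BP,Thurston}.

We use the upper half-space model $\HH^n=\{(\xi,t):\xi\in\bR^{n-1},\ t>0\}$. The volume element is $t^{-n}\,d\xi\,dt$, and
\begin{equation}\label{E:dist}
\cosh d\big((\xi,t_1),(\eta,t_2)\big)=\frac{|\xi-\eta|^2+t_1^2+t_2^2}{2t_1t_2}.
\end{equation}
The \emph{translation length} of an isometry $\gamma$ is $\ell(\gamma)=\inf_x d(x,\gamma x)$. For loxodromic $\gamma\in\pslc$ it is given by
\begin{equation}\label{E:trace}
4\cosh\big(\ell(\gamma)/2\big)=|\tr\gamma-2|+|\tr\gamma+2|;
\end{equation}
see \cite{Gendulphe}.

Let $N=\HH^n/\Gamma$ be a non-compact manifold of finite volume. Each nontrivial element of $\Gamma$ is either parabolic, or loxodromic with translation length at least $\sys(N)$. The parabolic fixed points fall into finitely many orbits, one for each cusp. The stabilizer $\Gamma_p$ of such a point $p$ preserves each horosphere based at $p$, and acts on it freely and cocompactly by Euclidean isometries. Let $I(N)$ be the largest index of the subgroup of translations in any $\Gamma_p$. By Bieberbach's theorems, $I(N)$ is bounded in terms of $n$. If $N$ is an orientable $3$--manifold, then $I(N)=1$ and $\Gamma_p\cong\bZ^2$.

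For $w>0$, let $H_p(w)$ be the horoball at $p$ such that the least distance by which a nontrivial element of $\Gamma_p$ moves a point of $\partial H_p(w)$, in the Euclidean metric of that horosphere, equals $w$. This family is $\Gamma$--invariant and grows with $w$, and its members are disjoint for small $w$. Let $w(N)$ be the largest value for which their interiors are disjoint. At this value two of the horoballs are tangent. We call $w(N)$ the \emph{common waist size}, after Adams \cite{AdamsWaist}, and we call the resulting cusp neighborhoods $P_1,\ldots,P_k\subset N$ the \emph{balanced cusps}. Any two tangent horoballs can be moved to \emph{standard position}, in which one is $\{t\ge1\}$ and the other is based at $0$.

If $A_i$ is the $(n-1)$--volume of the flat manifold bounding $P_i$, then $\vol(P_i)=A_i/(n-1)$. We put
\[ \delta(N)=\frac{1}{\vol(N)}\sum_{i=1}^k\vol(P_i)\le1. \]
B\"or\"oczky's packing theorem \cite{Boroczky,Meyerhoff} says that cusp neighborhoods with disjoint interiors occupy at most the fraction $3/\pi$ of a finite area hyperbolic surface, and at most the fraction $C_0$ of a finite volume hyperbolic $3$--manifold. In particular $\delta(N)\le C_0$ when $n=3$.

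\section{Systole Bounds}\label{S:bounds}

We first show that a long systole forces a large common waist size. The underlying computation is that of Adams and Reid \cite{AR}, which Gendulphe \cite{Gendulphe} adapted to higher dimensions. We include it in the form we need.

\begin{lem}\label{L:parabolics}
Let $s>2\arccosh3$, and let $G<\pslc$ be a discrete torsion-free group in which every loxodromic has translation length at least $s$. Suppose $G$ contains
\[ \alpha=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad \beta=\begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad ab\ne0. \]
Then $\alpha\beta$ and $\alpha\beta^{-1}$ are both loxodromic, and $e^s<|ab|^2+6$.
\end{lem}

\begin{proof}
The two products have traces $2\pm ab\ne2$. As $G$ has no elliptic elements, a product which is not loxodromic has trace $-2$. The other product then has trace $6$ and translation length $2\arccosh3<s$, which is impossible.

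Choose $z=\pm ab$ with $\mathrm{Re}\,z\le0$, and put $C=\cosh(s/2)$. Applying \eqref{E:trace} to the product with trace $2+z$ gives
\[ 4C\le|z|+|z+4|\le|z|+\sqrt{|z|^2+16}. \]
So $C$ is at most the positive solution $x$ of $2(x-1/x)=|z|$. Hence $|z|\ge2(C-1/C)>0$, and $|z|^2>4C^2-8>e^s-6$.
\end{proof}

\begin{lem}\label{L:waist}
Let $N$ be a non-compact, finite volume hyperbolic $n$--manifold, $n\ge3$, with $s=\sys(N)>2\arccosh3$. Then $e^s<\big(I(N)\,w(N)\big)^4+6$.
\end{lem}

\begin{proof}
Put two tangent horoballs of the balanced family in standard position. Some nontrivial element of $\Gamma_\infty$ moves a point of $\bR^{n-1}$ by $w(N)$. A power of it, with positive exponent at most $I(N)$, is a translation $\alpha$ by a vector $a$ with $0<|a|\le I(N)w(N)$. Inversion in the unit sphere exchanges the two horoballs. So in the same way $\Gamma_0$ contains an element $\beta$ which is conjugate, by this inversion, to a translation by a vector $b$ with $0<|b|\le I(N)w(N)$.

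Choose a two-dimensional linear subspace of $\bR^{n-1}$ containing $a$ and $b$, and identify it with $\mathbb C$. The copy of $\HH^3$ above it is invariant under $\alpha$ and $\beta$, which act on it by the matrices of Lemma \ref{L:parabolics}, with entries $a$ and $\bar b$. The group $\langle\alpha,\beta\rangle$ acts freely and discretely on this $\HH^3$, and its loxodromics have the same translation lengths there as in $\HH^n$. Now apply Lemma \ref{L:parabolics}.
\end{proof}

We now turn to the bound for cusped $3$--manifolds.

\begin{cuspthm}
Every orientable non-compact hyperbolic $3$--manifold $N$ of finite volume $V$ satisfies
\[ \sys(N)\le \log\left(\left(\sqrt{2V/3}+\pi^2\right)^2+6\right). \]
\end{cuspthm}

\begin{proof}
The geometric input is the following substitute for an embedded ball. Here $\omega_m$ is the volume of the unit ball in $\bR^m$.

\begin{prop}\label{P:average}
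Let $N$ be a non-compact hyperbolic $n$--manifold of finite volume $V$, and let $r=\sys(N)/2$. Then
\[ V\ge B_n(r)-\delta(N)\,\omega_{n-1}\left(\frac{4}{w(N)}\right)^{n-1}\int_0^r(\cosh r-\cosh\tau)^{n-1}\,d\tau. \]
\end{prop}

We also need an inequality in one variable.

\begin{lem}\label{L:calculus}
For $u>\pi^2$ and $s=\log(u^2+6)$, the quantity
\[ F(u)=\pi(\sinh s-s)-\frac{4\pi C_0}{u}\,(s\cosh s+2s-3\sinh s) \]
is at least $\frac32(u-\pi^2)^2$.
\end{lem}

Granting these for the moment, let $s=\sys(N)$. There is nothing to prove if $e^s\le\pi^4+6$, so suppose $u=\sqrt{e^s-6}>\pi^2$. Then $s>4>2\arccosh3$, and Lemma \ref{L:waist} gives $w(N)^2>u$. With $r=s/2$ we have $B_3(r)=\pi(\sinh s-s)$ and
\[ \int_0^r(\cosh r-\cosh\tau)^2\,d\tau=\tfrac14(s\cosh s+2s-3\sinh s). \]
Since $\omega_2=\pi$ and $\delta(N)\le C_0$, Proposition \ref{P:average} and Lemma \ref{L:calculus} yield
\begin{equation}\label{E:volume}
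V\ge F(u)\ge\tfrac32(u-\pi^2)^2.
\end{equation}
Thus $u\le\sqrt{2V/3}+\pi^2$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:average}]
Write $N=\HH^n/\Gamma$, $m=n-1$ and $w=w(N)$. Let $\Gamma$ act diagonally on $\HH^n\times\HH^n$, and let $\mu$ denote the product measure, both on this space and on its quotients. Consider the $\Gamma$--invariant sets
\begin{align*}
X&=\{(x,y):d(x,y)<r\},\\
E&=\{(x,y)\in X: d(x,\gamma y)\le d(x,y)\text{ for some }\gamma\in\Gamma\setminus\{1\}\}.
\end{align*}
Letting $x$ range over a fundamental domain shows that $\mu(X/\Gamma)=V B_n(r)$.

If $\gamma\ne1$ and the pairs $(x,y)$ and $(x,\gamma y)$ both lie in $X$, then at least one of them lies in $E$. So the covering map $(\HH^n\times\HH^n)/\Gamma\to N\times N$ is injective on $(X\setminus E)/\Gamma$. It is a local isometry, and therefore
\begin{equation}\label{E:pairs}
V B_n(r)-\mu(E/\Gamma)\le V^2.
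\end{equation}

It remains to bound $\mu(E/\Gamma)$. If $(x,y)\in E$ and $\gamma$ is as in the definition of $E$, then $d(y,\gamma y)<2r=\sys(N)$, so $\gamma$ is parabolic. For a parabolic fixed point $p$, let $E_p\subset E$ consist of the pairs for which $\gamma$ can be chosen in $\Gamma_p$. Then $E=\bigcup_pE_p$, and $gE_p=E_{gp}$ for $g\in\Gamma$. If $p_1,\ldots,p_k$ represent the cusps, it follows that
\begin{equation}\label{E:unfold}
\mu(E/\Gamma)\le\sum_{i=1}^k\mu(E_{p_i}/\Gamma_{p_i}).
\end{equation}

Fix $i$, and conjugate so that $p_i=\infty$ and $H_\infty(w)=\{t\ge1\}$. Let $x=(\xi,t_1)$ and $y=(\eta,t_2)$, and suppose $(x,y)\in E_\infty$, with corresponding element $\gamma\in\Gamma_\infty$. Since $\gamma$ preserves heights, \eqref{E:dist} gives $|\xi-\gamma\eta|\le|\xi-\eta|$. Hence
\[ w\le|\eta-\gamma\eta|\le2|\xi-\eta|. \]
Put $z=\eta-\xi$, and let $\xi$ range over a fundamental domain for $\Gamma_\infty$ in $\bR^m$, which has volume $A_i$. We obtain
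\[ \mu(E_\infty/\Gamma_\infty)\le A_i\int_{|z|\ge w/2}\Phi(z)\,dz,\qquad\text{where}\qquad
\Phi(z)=\iint_{|z|^2+t_1^2+t_2^2<2t_1t_2\cosh r}\frac{dt_1\,dt_2}{(t_1t_2)^{n}}. \]

To compute $\Phi$, substitute $t_1=he^{\tau/2}$ and $t_2=he^{-\tau/2}$. The measure becomes $h^{-2m-1}\,dh\,d\tau$. Writing $D(\tau)=\cosh r-\cosh\tau$, the region of integration becomes $|\tau|<r$, $h^2>|z|^2/(2D(\tau))$. Thus
\[ \Phi(z)=\int_{-r}^r\frac1{2m}\left(\frac{2D(\tau)}{|z|^2}\right)^m d\tau=\frac{2^m}{m\,|z|^{2m}}\int_0^rD(\tau)^m\,d\tau. \]
Now $\int_{|z|\ge w/2}|z|^{-2m}\,dz=\omega_m(2/w)^m$ and $A_i/m=\vol(P_i)$, so
\[ \mu(E_{p_i}/\Gamma_{p_i})\le\vol(P_i)\,\omega_m\left(\frac4w\right)^m\int_0^rD(\tau)^m\,d\tau. \]
The volumes $\vol(P_i)$ sum to $\delta(N)V$. Substituting in \eqref{E:unfold} and \eqref{E:pairs} and dividing by $V$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:calculus}]
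Put $q=s-3$ and $v=u+\frac52$. From $u>\pi^2$ we get $q>1.63$, $e^{-s}<0.01$ and $(s+3)e^{-s}<0.08$. Therefore
\begin{align*}
\sinh s-s&=\tfrac12u^2-q-\tfrac12e^{-s}\ \ge\ \tfrac12u^2-1.01\,q,\\
s\cosh s+2s-3\sinh s&=\tfrac12qu^2+5q+6+\tfrac12(s+3)e^{-s}\ \le\ q\left(\tfrac12u^2+9\right).
\end{align*}
Using $C_0<0.854$ and $u>\pi^2$, we find
\[ F(u)\ge\frac\pi2u^2-q\left(2\pi C_0u+1.01\pi+\frac{36\pi C_0}{u}\right)\ge\frac\pi2u^2-q(5.37u+13)\ge\frac\pi2u^2-5.37\,qv. \]
Expanding in powers of $v$ gives
\[ \frac\pi2u^2-\frac32(u-\pi^2)^2\ge0.0707v^2+29.25v-220\ge5.37\,v\left(\frac v{76}+5.44-\frac{41}v\right). \]
Also $q\le2\log v-3$, because $v^2>u^2+6$. Together these show that
\[ F(u)-\frac32(u-\pi^2)^2\ge5.37\,v\,f(v),\qquad\text{where}\qquad f(v)=\frac v{76}+8.44-\frac{41}v-2\log v. \]
As $v>12$, it suffices to check that $f>0$ on $[12,\infty)$. The derivative $f'(v)=(v^2-152v+3116)/(76v^2)$ is negative exactly between its two roots $76\pm\sqrt{2660}$. So the minimum occurs at $12$ or at $76+\sqrt{2660}=127.575\ldots$. The values of $f$ at these two points exceed $0.2$ and $0.09$, respectively.
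\end{proof}

The same proposition gives the result in all dimensions.

\begin{proof}[Proof of Theorem \ref{T:n}]
Suppose $s\ge4$, and put $r=s/2$. Lemma \ref{L:waist} gives $w(N)\ge e^{s/4}/(2I(N))$, and $I(N)$ is bounded in terms of $n$. The integral in Proposition \ref{P:average} is at most $re^{(n-1)r}$. There is also a constant $b_n>0$ such that $B_n(r)\ge b_ne^{(n-1)r}$ for all $r\ge2$. Inserting these estimates in the proposition proves the second assertion.

In particular $V\ge\frac12b_ne^{(n-1)s/2}$ once $s$ exceeds a constant depending only on $n$, which proves the first assertion for such $s$. For the remaining $s$ it holds after enlarging $c_n$, since the Margulis Lemma bounds $V$ below by a positive constant depending only on $n$.
\end{proof}

\noindent{\bf Question.} Is there a constant $\varepsilon<1$ such that $\sys(N)\le\varepsilon\log\vol(N)+O(1)$ for all cusped hyperbolic $3$--manifolds $N$?

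\section{Links in Manifolds}\label{S:links}

We are now ready for the main theorem.

\begin{linkthm}
Let $L$ be a hyperbolic link in a closed orientable $3$--manifold $M$, and let $V=\vol(M)$.
\begin{enumerate}
\item If $M$ is hyperbolic, then $\sys(M\setminus L)\le \log\big((\sqrt{2V/3}+4\pi^2)^2+6\big)$.
\item If $M$ is not hyperbolic, then $\sys(M\setminus L)\le 2\arccosh 17$, and there are such pairs $(M,L)$ for which equality holds.
\end{enumerate}
\end{linkthm}

In both parts we write $N=M\setminus L=\HH^3/\Gamma$ and $s=\sys(N)$.

\begin{proof}[Proof of part 1]
As in \cite{LL}, we compare the volumes of $M$ and $N$ using the following result.

\begin{thm}[\cite{FKP}, Theorem 1.1]\label{T:FKP}
Let $N$ be an orientable finite volume hyperbolic $3$--manifold with disjoint horoball neighborhoods of its cusps. On the boundary of each choose a slope, and suppose the least Euclidean length $\ell_{\min}$ of these slopes exceeds $2\pi$. Then Dehn filling along them gives a hyperbolic manifold $M$ with
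\[ \vol(M)\ge\left(1-\frac{4\pi^2}{\ell_{\min}^2}\right)^{3/2}\vol(N). \]
\end{thm}

We may assume $e^s>16\pi^4+6$, so that $u=\sqrt{e^s-6}>4\pi^2$. Lemma \ref{L:waist} gives $w(N)>\sqrt u$. We can therefore shrink the balanced cusps slightly to disjoint cusp neighborhoods on which every slope, and in particular every meridian of $L$, has length at least $\sqrt u>2\pi$. By \eqref{E:volume} applied to $N$, and Bernoulli's inequality $(1-x)^4\ge1-4x$,
\[ \vol(N)\ge\frac32u^2\left(1-\frac{\pi^2}u\right)^2\ge\frac32u^2\left(1-\frac{4\pi^2}u\right)^{1/2}. \]
Theorem \ref{T:FKP} now gives
\[ V\ge\left(1-\frac{4\pi^2}u\right)^{3/2}\vol(N)\ge\frac32(u-4\pi^2)^2. \]
Hence $u\le\sqrt{2V/3}+4\pi^2$, as claimed.
\end{proof}

The second part requires some terminology. Let $S$ be a closed connected orientable surface with a finite nonempty set of punctures, such that $\chi(S)<0$. Let $\rho\colon\pi_1(S)\to\Gamma$ be a homomorphism sending each loop around a puncture to a parabolic element (in particular, not to the identity). The punctures lift to \emph{ideal vertices} of the universal cover $\widetilde S$, each with infinite cyclic stabilizer. For an ideal vertex $v$, let $\phi(v)\in\partial\HH^3$ be the point fixed by the image of its stabilizer. The map $\phi$ is $\rho$--equivariant.

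An arc in $S$ with ends at punctures is \emph{essential} if its lifts join distinct ideal vertices. An essential arc is \emph{degenerate} if $\phi$ takes the same value at the two ends of a lift. We call $(S,\rho)$ \emph{nondegenerate} if it has no degenerate simple arc.

\begin{prop}\label{P:surface}
If there is a nondegenerate pair $(S,\rho)$ with $S$ of genus at most one, then $s\le2\arccosh17$.
\end{prop}

\begin{proof}
We first pleat the surface, by Thurston's construction; compare \cite[Lemma 4.1]{Agol}. Choose an ideal triangulation of $S$ and lift it to $\widetilde S$. Its edges are essential simple arcs, so $\phi$ sends the vertices of each triangle to three distinct points. We may thus define a $\rho$--equivariant map $f\colon\widetilde S\to\HH^3$, first on edges and then on triangles, taking each homeomorphically to the geodesic or ideal triangle spanned by the images of its vertices. Pulling back the metric on each triangle gives a hyperbolic metric on $S$.

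This metric is complete. Indeed, the boundary of a sufficiently small horoball at $\phi(v)$ cuts each triangle at $v$ in a horocyclic segment. The horoball is invariant under the image of the stabilizer of $v$, so these segments close up to a horocycle around the puncture in $S$. This is the completeness criterion of \cite[Section 3.4]{Thurston}. We may therefore identify $\widetilde S$ with $\HH^2$, and $\pi_1(S)$ with a Fuchsian group whose parabolic fixed points are the ideal vertices. The map $f$ does not increase distances, so
\begin{equation}\label{E:lip}
\ell(\rho(\gamma))\le\ell(\gamma)\qquad\text{for all }\gamma\in\pi_1(S).
\end{equation}

Next we argue as in \cite{Schmutz,AdamsSystole}. Suppose $S$ has genus $g\le1$ and $j$ punctures. Expand cusp neighborhoods in $S$, all with the same boundary length $\lambda$, until a tangency first occurs. Each has area $\lambda$, so B\"or\"oczky's bound gives
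\[ j\lambda\le\frac3\pi\cdot2\pi(2g-2+j)\le6j, \]
and $\lambda\le6$. Put two tangent horodisks in standard position. The stabilizers of $\infty$ and $0$ are then generated by
\[ A=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}\qquad\text{and}\qquad B=\begin{pmatrix}1&0\\-\lambda&1\end{pmatrix}. \]
Since $|\tr AB|=|2-\lambda^2|\le34$, we have $\ell(AB)\le2\arccosh17$.

The geodesic from $0$ to $\infty$ consists of the point of tangency and one ray running straight into each of the two horodisks. The horodisks of the packing have disjoint interiors, so any translate which meets this geodesic coincides with it. It therefore projects to an essential simple arc. By nondegeneracy, the parabolics $\rho(A)$ and $\rho(B)$ have distinct fixed points, and after conjugation they have the form in Lemma \ref{L:parabolics}. If $s\le2\arccosh3$ we are done. Otherwise that lemma shows that $\rho(AB)$ is loxodromic, and \eqref{E:lip} gives $s\le\ell(\rho(AB))\le2\arccosh17$.
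\end{proof}

\begin{proof}[Proof of the inequality in part 2]
It suffices to produce a nondegenerate pair of genus at most one. We do this by minimality arguments of the kind used in \cite{Agol,Lackenby}, in two cases.

\medskip
\noindent{\bf Case 1.} $\pi_1(M)$ is finite.

Call an element of $\Gamma$ \emph{meridional} if it is conjugate to a power, possibly trivial, of a meridian of $L$. Call it \emph{special} if it is parabolic and not meridional. In each cusp group $\Gamma_p$ the meridional elements form a subgroup. Consequently:
\begin{itemize}
\item[($*$)] if three elements of $\Gamma_p$ have product $1$, it cannot happen that exactly one of them is special.
\end{itemize}
Say that a punctured sphere $S$ with a homomorphism $\rho\colon\pi_1(S)\to\Gamma$ is \emph{admissible} if the loop around one puncture has special image and the loops around all others have meridional image.

The kernel of $\Gamma\to\pi_1(M)$ is normally generated by the meridians. It contains a nonzero power of a longitude of a component of $L$, and such a power is special. So some special element is a product of meridional elements, and admissible pairs exist. Choose one, $(S,\rho)$, with as few punctures as possible. No puncture has trivial image, since such a puncture could be filled in. There are at least three punctures, since a special element is neither trivial nor the inverse of a meridional one. We claim that $(S,\rho)$ is nondegenerate.

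Suppose $e$ is a degenerate simple arc, with a lift joining $v$ to $v'$, and put $p=\phi(v)=\phi(v')$. Let $Y\subset S$ be a regular neighborhood of $e$ and the punctures at its ends; it is a pair of pants. If these punctures are distinct, then $\pi_1(Y)$ is generated by the stabilizers of $v$ and $v'$. If they coincide, then it is generated by the stabilizer of $v$ and an element taking $v$ to $v'$. In either event $\rho(\pi_1(Y))$ fixes $p$, so ($*$) applies to the three ends of $Y$. We regard the boundary curves of $Y$ as new punctures of the components of $S\setminus Y$.

If $e$ joins distinct punctures, then by ($*$) the new puncture is special exactly when one of those two is. So $S\setminus Y$ is admissible and has fewer punctures than $S$, a contradiction.

If $e$ joins a puncture to itself, then $S\setminus Y$ has two components $S_1,S_2$, with new punctures $c_1,c_2$. Each contains a puncture of $S$, because $e$ is essential, and so each has fewer punctures than $S$. If the puncture in $Y$ is special, then some $c_i$ is special by ($*$), and that $S_i$ is admissible. Otherwise we may assume that the special puncture of $S$ lies in $S_2$. If $c_1$ is special, then $S_1$ is admissible. If not, then $c_2$ is meridional by ($*$), and $S_2$ is admissible. Each possibility contradicts minimality, which proves the claim.

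\medskip
\noindent{\bf Case 2.} $\pi_1(M)$ is infinite.

We may replace $M$ by a connected finite cover and $L$ by its preimage, since this does not decrease $s$. If $\pi_2(M)\ne0$, the Sphere Theorem provides an embedded sphere in $M$ which is not null-homotopic. If $\pi_2(M)=0$, then by the Geometrization Theorem (see \cite[Chapter 1]{AFW}) either $M$ contains an embedded $\pi_1$--injective torus, or $M$ is an aspherical Seifert fibered space. In the latter situation $M$ is finitely covered by a circle bundle over an orientable surface of positive genus, which contains such a torus.

So we may assume that $M$ contains an embedded surface $\Sigma$ which is either a sphere that is not null-homotopic, or a $\pi_1$--injective torus. Among such surfaces transverse to $L$, choose $\Sigma$ to minimize $|\Sigma\cap L|$. Put $S=\Sigma\setminus L$, and let $\rho\colon\pi_1(S)\to\Gamma$ be induced by inclusion.

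The map $\rho$ is injective. If it were not, then since $S$ is two-sided, the Loop Theorem would give an embedded disk $D\subset N$ such that $D\cap\Sigma=\partial D$ is homotopically nontrivial in $S$. If $\Sigma$ is a sphere, then both disks of $\Sigma\setminus\partial D$ meet $L$. Surgery along $D$ gives two spheres meeting $L$ in fewer points, and at least one of them is not null-homotopic. If $\Sigma$ is a torus, then by $\pi_1$--injectivity $\partial D$ bounds a disk $D'\subset\Sigma$, which must meet $L$. Then $(\Sigma\setminus D')\cup D$ is a $\pi_1$--injective torus meeting $L$ in fewer points. Both outcomes contradict the choice of $\Sigma$.

Next we check that $S$ has punctures and $\chi(S)<0$. A sphere in $N$ is null-homotopic. A $\pi_1$--injective torus in $N$ is peripheral, and so is not $\pi_1$--injective in $M$. Hence $\Sigma$ meets $L$. A sphere cannot meet $L$ exactly once, because meridians are nontrivial in $\Gamma$. If a sphere meets $L$ exactly twice, then the two ends of a lift of the annulus $S$ lie in horoballs preserved by the same parabolic, and hence in the same horoball. The annulus can then be homotoped into a cusp neighborhood, keeping its ends fixed. So $\Sigma$ is homotopic into a solid torus and is null-homotopic, which is excluded. Thus $\chi(S)<0$.

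Finally, the stabilizers of two distinct ideal vertices do not commute in $\pi_1(S)$, whereas parabolics in $\pslc$ with the same fixed point do commute. Since $\rho$ is injective, so is $\phi$, and $(S,\rho)$ is nondegenerate.
\end{proof}

The following example shows that equality occurs, and so completes the proof of Theorem \ref{T:link}.

\medskip
\noindent{\bf Example.} Let $\cO=\bZ[\sqrt{-2}]$, and let $\Gamma<\mathrm{PSL}_2(\cO)$ be the image of the group of matrices in $\mathrm{SL}_2(\cO)$ congruent to the identity modulo $6$. If $\gamma=\mathrm{Id}+6Z$ is such a matrix, then $1=\det\gamma=1+6\tr Z+36\det Z$. So $\tr\gamma=2+36x$ with $x=-\det Z\in\cO$. If $x=0$, then $\gamma$ is trivial or parabolic. Otherwise $|x|\ge1$, so $\gamma$ is loxodromic, and \eqref{E:trace} gives
\[ 4\cosh(\ell(\gamma)/2)=36|x|+|36x+4|\ge68. \]
Equality holds for $\left(\begin{smallmatrix}1&6\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\-6&1\end{smallmatrix}\right)$, which has trace $-34$. Hence $N=\HH^3/\Gamma$ is a cusped manifold of finite volume with $\sys(N)=2\arccosh17$. We show that it has a closed Dehn filling which is not hyperbolic.

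Let $G<\Gamma$ be the principal congruence subgroup of level $6$ in $\mathrm{PSL}_2(\bZ)$. The surface $S=\HH^2/G$ is a torus with twelve cusps, and reduced fractions $a/c$ and $a'/c'$ give the same cusp exactly when $(a',c')\equiv\pm(a,c)\bmod6$; see \cite[Sections 3.8 and 3.9]{DS}. The inclusion $\HH^2\subset\HH^3$ induces a proper map $S\to N$.

Distinct cusps of $S$ go to distinct cusps of $N$. To see this, suppose a matrix $\gamma\equiv\mathrm{Id}\bmod6$ in $\mathrm{SL}_2(\cO)$ takes $a/c$ to $a'/c'$. Then $\gamma\binom ac$ and $\binom{a'}{c'}$ are proportional vectors, and the entries of each generate the unit ideal of $\cO$. They therefore differ by a unit. The units of $\cO$ are $\pm1$, so $(a',c')\equiv\pm(a,c)\bmod6$.

The stabilizers of $\infty$ in $G$ and $\Gamma$ are the translations by $6\bZ$ and by $6\cO$. Thus the loop around this cusp of $S$ maps to a primitive class, that is, to a slope. The same holds at every cusp of $S$, because $\mathrm{PSL}_2(\bZ)$ normalizes both groups and permutes these cusps transitively.

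Fill these twelve cusps of $N$ along these slopes, and fill all other cusps arbitrarily. Call the result $M$, and let $L\subset M$ be the link of core curves, so that $M\setminus L\cong N$. Truncating $S$ and capping it with meridian disks gives a map of a closed torus to $M$ which meets each of twelve components of $L$ transversely in a single point. This torus is therefore nonzero in $H_2(M;\bZ)$. On the other hand, a closed negatively curved manifold is aspherical, and the abelian subgroups of its fundamental group are trivial or infinite cyclic. Any map of a torus to it factors up to homotopy through a circle, and is null-homologous. So $M$ has no metric of negative curvature, while $\sys(M\setminus L)=2\arccosh17$. \qed

\medskip
We close with a by-product of the proof of part 1. It shows that the coefficient $\frac23$ of the congruence examples cannot be exceeded by links whose number of components is at least a fixed positive multiple of $V^{2/3}$.

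\begin{cor}
If $L$ is a hyperbolic link with $k$ components in a closed orientable hyperbolic $3$--manifold $M$ of volume $V$, then
\[ \sys(M\setminus L)\le\log\left(\left(\frac{2V}{kV_0}+6\pi^2\right)^2+6\right). \]
\end{cor}

\begin{proof}
Let $N=M\setminus L$ and $w=w(N)$. We may assume $\sys(N)>2\arccosh3$. By Lemma \ref{L:waist} it is then enough to show that $w^2\le 2V/(kV_0)+6\pi^2$, and for this we may assume $w>2\pi$. A flat torus with systole length $w$ has area at least $\frac{\sqrt3}2w^2$. Hence $\frac{\sqrt3}4kw^2\le C_0\vol(N)$, that is, $\vol(N)\ge\frac12kV_0w^2$. Applying Theorem \ref{T:FKP} to slightly shrunken balanced cusps and passing to the limit, we get
\[ V\ge\left(1-\frac{4\pi^2}{w^2}\right)^{3/2}\frac{kV_0w^2}2\ge\frac{kV_0}2\,(w^2-6\pi^2). \qedhere \]
\end{proof}

\end{document}
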